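\documentclass{amsart}
\usepackage{amssymb,esint}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\G{\mathcal{G}}
\newcommand\D{\mathcal{D}}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\Lav{L^{p,s}_{av}(\Omega)}
\newcommand\Wav{\dot W^{p,s}_{m,av}(\Omega)}
\newcommand\WA{\dot W\!A^p_{m-1,s}(\partial\Omega)}
\newcommand\NA{\dot N\!A^p_{m-1,s-1}(\partial\Omega)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Well posedness without interpolation]{Well posedness for higher order elliptic systems with rough coefficients, without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

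\begin{abstract}
We give elementary proofs of two theorems of Barton on higher order divergence form systems in Lipschitz domains, with boundary data in Besov spaces. The first states that the Neumann problem is well posed near the energy exponents for all bounded elliptic coefficients. We prove it by constructing a test function from a partition of unity, with no use of singular integrals, regularity theory or interpolation. The second states that well posedness is stable under $L^\infty$ perturbation of the coefficients. We prove it by one application of the contraction principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns boundary value problems for systems
\begin{equation}\label{eqn:L}
(Lu)_j=\sum_{k=1}^N\sum_{|\alpha|=|\beta|=m}\partial^\alpha(A^{jk}_{\alpha\beta}\,\partial^\beta u_k),\qquad 1\le j\le N,
\end{equation}
with bounded measurable complex coefficients. Throughout, $\Omega\subset\R^d$, $d\ge2$, is a Lipschitz domain with connected boundary. Our aim is to simplify the proofs of the two main theorems of Barton's paper \cite{Bar16}.

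We write $\langle F,H\rangle=\int_\Omega\overline F\cdot H$. The equation $Lu=\Div_m H$ means that $\langle\nabla^m\varphi,A\nabla^mu-H\rangle=0$ for all $\varphi\in C_0^\infty(\Omega)$. The \emph{Dirichlet problem} with data $(H,f)$ is
\begin{equation}\label{eqn:Dirichlet}
Lu=\Div_mH\text{ in }\Omega,\qquad \Tr\nabla^{m-1}u=f,
\end{equation}
and the \emph{Neumann problem} with data $(H,g)$ is
\begin{equation}\label{eqn:Neumann}
\langle\nabla^m\varphi,A\nabla^mu-H\rangle=\langle\Tr\nabla^{m-1}\varphi,g\rangle_{\partial\Omega}
\quad\text{for all }\varphi\in C_0^\infty(\R^d).
\end{equation}

\subsection{Function spaces and earlier work}

Let $0<s<1$ and $\frac{d-1}{d-1+s}<p<\infty$, and let $\delta(x)=\dist(x,\partial\Omega)$. The space $\Lav$ is defined by the quasi-norm
\begin{equation}\label{eqn:norm}
\norm H_{\Lav}=\biggl(\int_\Omega\biggl(\fint_{B(x,\delta(x)/2)}|H|^2\biggr)^{p/2}\delta(x)^{p-1-ps}\,dx\biggr)^{1/p}.
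\end{equation}
The space $\Wav$ consists of the functions $u$ with $\nabla^mu\in\Lav$, taken modulo polynomials of degree less than~$m$, with quasi-norm $\norm{\nabla^mu}_{\Lav}$. The boundary data $f$ and $g$ lie in the Besov type spaces $\WA$ and $\NA$ of \cite[Section~2.2]{Bar18}; all that we need to know about these is recorded in Theorem~\ref{thm:extension}. A problem is \emph{well posed} if, for all $H\in\Lav$ and all such boundary data, it has exactly one solution in $\Wav$, with norm at most a constant times the sum of the norms of the data.

For $p=2$ and $s=1/2$, well posedness follows from the Lax--Milgram lemma. The passage to nearby exponents goes back to Meyers \cite{Mey63}. For higher order systems, the Dirichlet problem in weighted spaces was treated by Maz'ya, Mitrea and Shaposhnikova \cite{MazMS10}, and both problems were treated in the unweighted case $s=1-1/p$ in \cite{BreMMM14}. The averaged norms were brought into the subject by Barton and Mayboroda \cite{BarM16}. Recently, Barton, Mayboroda and Pacati \cite{BarMP26} obtained a much larger range of exponents, in rougher domains, for real scalar second order equations with Dirichlet conditions. Their methods rely on the maximum principle and do not cover systems.

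\subsection{The main results}

The following two theorems are Theorems~1.15 and~1.16 of \cite{Bar16}.

\begin{thm}\label{thm:neighborhood}
Suppose that $\norm A_{L^\infty}\le\Lambda$ and that, for some $\lambda>0$,
\begin{equation}\label{eqn:Garding}
\re\langle\nabla^m\varphi,A\nabla^m\varphi\rangle\ge\lambda\norm{\nabla^m\varphi}_{L^2(\Omega)}^2
\quad\text{whenever }\nabla^m\varphi\in L^2(\Omega).
\end{equation}
There is a $c>0$, depending only on $m$, $d$ and the Lipschitz character of~$\Omega$, such that the Neumann problem~\eqref{eqn:Neumann} is well posed whenever $|p-2|<c\lambda/\Lambda$ and $|s-1/2|<c\lambda/\Lambda$.
\end{thm}

\begin{thm}\label{thm:perturb}
Let $0<s<1$, $\frac{d-1}{d-1+s}<p<\infty$ and $q=\min(1,p)$. Let $L$ and $M$ be operators of the form~\eqref{eqn:L}, with the same $m$ and $N$ and with bounded coefficients $A$ and~$B$. Suppose that for every $H\in\Lav$ the Dirichlet problem for $L$ with data $(H,0)$ has a unique solution in $\Wav$, of norm at most $C_0\norm H_{\Lav}$.

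If $\varepsilon=\norm{A-B}_{L^\infty}<1/C_0$, then the Dirichlet problem for $M$ is well posed, and its solutions satisfy
\begin{equation}\label{eqn:perturb}
\norm u_{\Wav}^q\le\frac{C_0^q}{1-C_0^q\varepsilon^q}
\Bigl(\norm H_{\Lav}^q+C_3^q\norm f_{\WA}^q\Bigr).
\end{equation}
The same statement holds for the Neumann problem, with $\norm g_{\NA}$ in place of the norm of~$f$. One may take $C_3=2^{1/q}\norm A_{L^\infty}E$ in the Dirichlet case and $C_3=E$ in the Neumann case, where $E$ is the constant of Theorem~\ref{thm:extension}.
\end{thm}

In \cite{Bar16}, the bound~\eqref{eqn:perturb} is written without $q$th powers on the norms, and the dependence of $C_3$ on $\norm A_{L^\infty}$ is not listed. These differences affect only the constants, and Remark~\ref{rmk:constants} shows that both are necessary.

\subsection{Historical remarks on the method}

The only earlier proof of Theorem~\ref{thm:neighborhood} known to us is that of \cite[Section~5]{Bar16}. It first bounds a Newton potential on $L^{p,s}_{av}$, using estimates on fundamental solutions, Calder\'on--Zygmund theory with Muckenhoupt weights, and a reverse H\"older inequality. It then combines this bound with trace, extension and density theorems to identify the complex interpolation spaces of the scale $\Wav$. Finally it applies \v Sne\u\i berg's theorem \cite{Sne74}.

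We instead test the equation. One would like to pair $A\nabla^mu$ with $\omega^2\nabla^mu$, where $\omega$ is a weight for which $\norm{\omega\nabla^mu}_{L^2}^2$ is comparable to $\norm{\nabla^mu}_{\Lav}^p$. Near the energy exponents, $\omega$ can be chosen to change very little from one Whitney cube to the next. Our main lemma (Lemma~\ref{lem:main}) says that such a weight times a gradient is almost a gradient. To prove it, we cut $u$ into localized pieces and multiply each piece by a constant; the only analytic tool is the Poincar\'e inequality.

Several of these ideas are classical. Ne\v cas \cite{Nec62} solved Dirichlet problems in weighted $L^2$ spaces by testing with $u$ times a small power of the distance to the boundary, and our last step is his form of the Lax--Milgram lemma. His test function is controlled by Hardy's inequality, which uses the vanishing of $u$ on the boundary. That $|\nabla u|^\epsilon\nabla u$ is almost a gradient is the stability theorem for the Hodge decomposition of Iwaniec and Sbordone \cite{Iwa92,IwaS94}. Lemma~\ref{lem:main} is an analogue which does not need the boundedness of any projection. Its proof glues approximating polynomials in the manner of Whitney and of Jones \cite{Jon81}. Our weight is built from a majorant like those of Rubio de Francia \cite{Rub84} and the frequency envelopes of Tao \cite{Tao01}; see \cite{BulDS16} for a related use of weights adapted to the data.

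The existence part of Theorem~\ref{thm:perturb} is proved in \cite{Bar16} by a Neumann series, and our argument is the same standard iteration (compare \cite{Mey63,Gro89}). The simplification is that the fixed point equation is \emph{equivalent} to the perturbed problem. It therefore gives uniqueness as well, even for $p<1$, and the duality theorems of \cite[Section~4.3]{Bar16} are not needed.

\subsection{Outline of the paper}

Section~\ref{sec:dfn} fixes notation and recalls the geometry of Whitney cubes. Section~\ref{sec:spaces} contains the main lemma. Theorem~\ref{thm:perturb} is proved in Section~\ref{sec:perturb}, which does not use the main lemma, and Theorem~\ref{thm:neighborhood} is proved in Section~\ref{sec:neighborhood}.

\section{Definitions}\label{sec:dfn}

We use the Lipschitz domains of \cite[Definition~2.2]{Bar18}. Thus, either $\Omega$ is the region above a Lipschitz graph, or $\partial\Omega$ is compact and is covered by finitely many coordinate cylinders, of size comparable to $r_\Omega=\diam\partial\Omega$, in each of which $\Omega$ agrees with such a region. In the second case $\Omega$ may be a bounded or an exterior domain. Unless otherwise stated, constants $C$ and the constants implicit in $\approx$ depend only on $m$, $d$ and the Lipschitz character of~$\Omega$.

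Cubes are closed, $\ell(I)$ is the side length of $I$, and $aI$ is its concentric dilate. A dyadic cube $I$ is \emph{interior} if $6I\subset\Omega$. Comparing centers, we see that
\begin{equation}\label{eqn:nested}
\text{if $\ell(J)\le\ell(I)/2$ and $2J$ meets $2I$, then $6J\subset6I$.}
\end{equation}
Let $\G$ be the family of maximal interior cubes. These Whitney cubes tile $\Omega$, and $\delta\approx\ell(Q)$ on each $Q\in\G$. Two of them are \emph{adjacent} if their intersection has dimension $d-1$. By \eqref{eqn:nested} and maximality, the side lengths of adjacent cubes differ by a factor of at most~$2$, so each cube is adjacent to at most $\nu=d2^d$ others. Let $\rho(Q,R)$ be the least number of steps between adjacent cubes needed to go from $Q$ to~$R$.

We need three standard geometric facts. The first two are the corkscrew and Harnack chain conditions.

\begin{lem}\label{lem:geometry}\leavevmode
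\begin{enumerate}
\item[(a)] If $x\in\Omega$ and $r$ is a real number with $\delta(x)\le r\le\diam\Omega$, then there is a $Q\in\G$ with $\ell(Q)\approx r$ and $\dist(x,Q)\le Cr$.
\item[(b)] If $Q,R\in\G$, then $\rho(Q,R)\le C\log\bigl(2+\dist(Q,R)/\min(\ell(Q),\ell(R))\bigr)$.
\item[(c)] If $0<t\le1$, then a cube of side $2r$ meets at most $Ct^{1-d}$ Whitney cubes of side~$tr$.
\end{enumerate}
\end{lem}

\begin{proof}
The cubes in (c) lie in a cube of side $4r$ and within distance $Ctr$ of a bounded number of Lipschitz graphs. Their total volume is therefore at most $Ctr^d$.

In a graph domain, $\delta(x+he_d)\approx\delta(x)+h$ for $h\ge0$. For (a), take the cube containing $x+re_d$. For (b), note that $\rho(Q,R)\le C+C\int_\Gamma\delta^{-1}$ for any curve $\Gamma\subset\Omega$ from $Q$ to~$R$. Let $\Gamma$ consist of vertical segments of length $C\diam(Q\cup R)$ rising from the two centers, and the segment joining their upper ends.

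If $\partial\Omega$ is compact, the same argument applies in a coordinate cylinder when $r$, respectively $\diam(Q\cup R)$, is at most $r_\Omega/C$. Any point can be brought to the level $\delta=r_\Omega/C$, either vertically in a cylinder or along the segment toward its nearest boundary point. Since $\partial\Omega$ is connected, any two points at that level are joined by a bounded number of the local curves above. Hence there is a $Q_0\in\G$ with $\ell(Q_0)\approx r_\Omega$ and $\rho(Q,Q_0)\le C+C|\log(\ell(Q)/r_\Omega)|$ for all~$Q$. This gives (a) and (b) at the remaining scales, unless $\Omega$ is an exterior domain and $r$, respectively both side lengths, exceed $Cr_\Omega$. In that case we work outside a large ball containing $\partial\Omega$, where $\delta$ is comparable to the distance to the center, and use a radial segment and a circular arc.
\end{proof}

\section{Properties of function spaces}\label{sec:spaces}

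\subsection{Preliminaries}

Define
\begin{equation}\label{eqn:cube:norm}
\norm H_{p,s}=\Bigl(\sum_{Q\in\G}\bigl(\ell(Q)^\gamma\norm H_{L^2(Q)}\bigr)^p\Bigr)^{1/p},
\qquad\gamma=\frac{d-1}p+1-s-\frac d2.
\end{equation}
This is equivalent to the norm~\eqref{eqn:norm}, with constants depending also on $p$ and~$s$. Indeed, each ball $B(x,\delta(x)/2)$ is covered by a bounded number of Whitney cubes of comparable size. Conversely, each Whitney cube splits into a bounded number of equal subcubes, each contained in $B(x,\delta(x)/2)$ for all of its points~$x$.

Thus $\Lav$ is an $\ell^p$ sum of Hilbert spaces, and $\norm H_{2,1/2}=\norm H_{L^2(\Omega)}$. If $p>1$, then replacing $(p,s)$ by $(p',1-s)$ replaces $\gamma$ by $-\gamma$. The norms $\norm\cdot_{p,s}$ and $\norm\cdot_{p',1-s}$ are therefore dual to one another, and the spaces are reflexive. Let
\[\D=\{\nabla^m\varphi|_\Omega:\varphi\in C_0^\infty(\R^d;\mathbb C^N)\}.\]
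By Lemma~\ref{lem:geometry}(c), and because $s<1$, we have $\D\subset\Lav$.

If $\nabla^mu\in L^2_{loc}(\Omega)$ and $Q\in\G$, let $P_Q$ be the polynomial of degree less than $m$ with $\int_Q\partial^\alpha(u-P_Q)=0$ for all $|\alpha|<m$. If $\rho(Q,R)\le K$ and $0\le k\le m$, then
\begin{equation}\label{eqn:Poincare}
\norm{\nabla^k(u-P_Q)}_{L^2(R)}\le C_K\,\ell(Q)^{m-k}\sum_{\rho(Q',Q)\le K}\norm{\nabla^mu}_{L^2(Q')}.
\end{equation}
To see this, apply the Poincar\'e inequality $m-k$ times in the interior of the union of a shortest chain from $Q$ to~$R$. This open set is connected, and up to translation and dilation there are only finitely many such chains. In particular, \eqref{eqn:Poincare} shows that a limit in $L^2_{loc}(\Omega)$ of $m$th gradients is an $m$th gradient, so $\Wav$ is complete.

We quote one result about these spaces. As in \cite{Bar16}, it converts boundary data into interior data. We use it for nothing else, and it is not needed if $f=0$ or $g=0$.

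\begin{thm}[{\cite[Theorems~4.1 and~6.1]{Bar18}}]\label{thm:extension}
Let $0<s<1$ and $\frac{d-1}{d-1+s}<p<\infty$. There is a constant $E$, depending only on $p$, $s$, $m$, the dimensions and the Lipschitz character of~$\Omega$, with the following properties.

Each $f\in\WA$ equals $\Tr\nabla^{m-1}F$ for some $F$ with $\norm F_{\Wav}\le E\norm f_{\WA}$.

For each $g\in\NA$ there is a $G$ with $\norm G_{\Lav}\le E\norm g_{\NA}$ and $\langle\nabla^m\varphi,G\rangle=\langle\Tr\nabla^{m-1}\varphi,g\rangle_{\partial\Omega}$ for all $\varphi\in C_0^\infty(\R^d)$.
\end{thm}

\subsection{Slowly varying multiples of gradients}

An \emph{$\eta$-weight} is a function $\omega$ on $\Omega$ that takes a constant value $\omega_Q>0$ in the interior of each $Q\in\G$, with $\omega_Q\le e^\eta\omega_R$ whenever $Q$ and $R$ are adjacent.

\begin{lem}\label{lem:main}
There are constants $\eta_0>0$ and $C$, depending only on $m$, $d$ and the Lipschitz character of~$\Omega$, with the following property. Let $1/p$ and $s$ lie in $[1/3,2/3]$, let $\omega$ be an $\eta$-weight with $0\le\eta\le\eta_0$, and suppose that $\norm{\omega\nabla^mu}_{p,s}<\infty$. Then
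\[\inf_{\Phi\in\D}\norm{\omega\nabla^mu-\Phi}_{p,s}\le C\eta\,\norm{\omega\nabla^mu}_{p,s}.\]
\end{lem}

\begin{proof}
We may assume that $\norm{\omega\nabla^mu}_{p,s}=1$ and $\eta\le1$.

\emph{Step 1: cutting $u$ into pieces.}
We consider only dyadic cubes $I$ such that $2I$ meets $\Omega$ and $\ell(I)<2\diam\Omega$. Those that are not interior are called \emph{boundary cubes}. By Lemma~\ref{lem:geometry}(a), for each boundary cube $I$ we may choose $I^*\in\G$ with
\[\ell(I^*)\approx\ell(I),\qquad\dist(I,I^*)\le C\ell(I).\]
If $\Omega$ is bounded, all cubes of the largest size are boundary cubes, and we choose the same $I^*$ for all of them. Let
\[v_I=u\ \text{ if $I$ is interior},\qquad v_I=P_{I^*}\ \text{ if $I$ is a boundary cube}.\]
Choose smooth functions $\psi_I$, supported in $2I$, with $|\nabla^k\psi_I|\le C\ell(I)^{-k}$ for $0\le k\le m$ and with $\sum_{\ell(I)=2^j}\psi_I=1$ in $\Omega$ for each~$j$. Define
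\[U_j=\sum_{\ell(I)=2^j}\psi_Iv_I,\qquad u_I=\psi_I\sum_{\ell(J)=\ell(I)/2}\psi_J\,(v_J-v_I),\]
so that
\begin{equation}\label{eqn:telescope}
U_{j-1}-U_j=\sum_{\ell(I)=2^j}u_I\quad\text{in }\Omega.
\end{equation}
By \eqref{eqn:nested}, $u_I=0$ if $I$ is interior. From now on $I$ denotes a boundary cube. Each $u_I$ is the sum of a function in $C_0^\infty(\R^d)$ and a $W^{m,2}$ function compactly supported in~$\Omega$. Mollifying the latter, we see that $\nabla^mu_I$ lies in the closure of $\D$ in $\Lav$. Our approximation to $\omega\nabla^mu$ will be
\begin{equation}\label{eqn:Phi}
\Phi=\sum_I\omega_{I^*}\nabla^mu_I.
\end{equation}

\emph{Step 2: the size of one piece.}
Let $K$ be a large constant and put
\[a_I=\sum_{\rho(Q,I^*)\le K}\norm{\nabla^mu}_{L^2(Q)}.\]
Let $R\in\G$ meet $2I$, and write $t=t(R,I)=\ell(R)/\ell(I)$. By \eqref{eqn:nested}, $t\le1$. We claim that if $\ell(J)$ is $\ell(I)$ or $\ell(I)/2$, and if $2J$ meets $R$, then
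\begin{equation}\label{eqn:difference}
\norm{\nabla^k(v_J-v_I)}_{L^2(R)}\le C\ell(I)^{m-k}\,t^{d/2}a_I,\qquad0\le k\le m.
\end{equation}
If $J$ is interior, then $\delta\ge2\ell(J)$ on $2J$, so $t\approx1$. By Lemma~\ref{lem:geometry}(b), $\rho(R,I^*)\le K$ if $K$ is large enough, and the claim follows from~\eqref{eqn:Poincare}. If $J$ is a boundary cube, then likewise $\rho(J^*,I^*)\le K$. By \eqref{eqn:Poincare}, the polynomial $v_J-v_I=(u-P_{I^*})-(u-P_{J^*})$ has $L^2(J^*)$ norm at most $C\ell(I)^ma_I$. All norms on polynomials of degree less than $m$ are equivalent, so after rescaling we obtain $|\nabla^k(v_J-v_I)|\le C\ell(I)^{m-k-d/2}a_I$ on~$R$. This proves the claim.

Let $2^j=\ell(I)$. Applying the Leibniz rule and \eqref{eqn:difference} to $u_I$ and to $U_j-v_I=\sum_{\ell(J)=2^j}\psi_J(v_J-v_I)$, and recalling that $\nabla^mv_I=0$, we find that
\begin{equation}\label{eqn:piece}
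\norm{\nabla^mu_I}_{L^2(R)}+\norm{\nabla^mU_j}_{L^2(R)}\le Ct^{d/2}a_I.
\end{equation}

\emph{Step 3: summation.}
Let $z_I=\ell(I)^\gamma\omega_{I^*}a_I$. The sum defining $a_I$ has a bounded number of terms, in which $\ell(Q)\approx\ell(I)$ and $\omega_Q\approx\omega_{I^*}$, and each $Q$ occurs for a bounded number of cubes~$I$. Hence $\norm z_{\ell^p}\le C$. Since $\gamma+d/2\ge(d-1)/p+1/3$, the bound~\eqref{eqn:piece} gives
\begin{equation}\label{eqn:piece:weighted}
\ell(R)^\gamma\omega_{I^*}\bigl(\norm{\nabla^mu_I}_{L^2(R)}+\norm{\nabla^mU_j}_{L^2(R)}\bigr)\le Ct^{(d-1)/p+1/3}z_I.
\end{equation}
By Lemma~\ref{lem:geometry}(b), $\rho=\rho(R,I^*)\le C\log(2/t)$. Thus, if $\eta_0$ is small enough,
\begin{equation}\label{eqn:oscillation}
|\omega_R-\omega_{I^*}|\le\eta\rho\,e^{\eta\rho}\,\omega_{I^*}\le C\eta\,t^{-1/6}\omega_{I^*}.
\end{equation}
Define
\[y_R=\sum_{I:\,2I\cap R\ne\emptyset}t(R,I)^{(d-1)/p+1/6}z_I.\]
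Consider the terms with a fixed value of $t\in\{1,1/2,1/4,\dots\}$. Each $R$ receives at most $C$ of them, and by Lemma~\ref{lem:geometry}(c) each $I$ contributes to at most $Ct^{1-d}$ cubes~$R$. These terms therefore form a sequence of $\ell^p$ norm at most $Ct^{1/6}\norm z_{\ell^p}$. Summing in $t$ gives $\norm y_{\ell^p}\le C$.

By \eqref{eqn:piece:weighted}, $\ell(R)^\gamma\sum_I\norm{\omega_{I^*}\nabla^mu_I}_{L^2(R)}\le Cy_R$. By dominated convergence, the series~\eqref{eqn:Phi} converges in $\Lav$, and so $\Phi$ lies in the closure of~$\D$.

Now fix $R\in\G$. By \eqref{eqn:nested}, $U_j=u$ on $R$ if $2^j<\ell(R)$. If $\Omega$ is bounded, then $\nabla^mU_j=0$ for the largest~$j$. If $\Omega$ is unbounded, then $\nabla^mU_j\to0$ in $L^2(R)$ as $j\to\infty$: taking $I$ to be the ancestor of $R$ of side $2^j$ in \eqref{eqn:piece:weighted} and \eqref{eqn:oscillation} gives $\ell(R)^\gamma\omega_R\norm{\nabla^mU_j}_{L^2(R)}\le Ct^{1/6}$. In either case, summing \eqref{eqn:telescope} shows that $\nabla^mu=\sum_I\nabla^mu_I$ in $L^2(R)$. Therefore, by \eqref{eqn:piece:weighted} and \eqref{eqn:oscillation},
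\[\ell(R)^\gamma\norm{\omega\nabla^mu-\Phi}_{L^2(R)}
\le\ell(R)^\gamma\sum_I|\omega_R-\omega_{I^*}|\,\norm{\nabla^mu_I}_{L^2(R)}\le C\eta\,y_R.\]
Taking the $\ell^p$ norm in $R$ proves the lemma.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{Bounded} perturbation of the coefficients}\label{sec:perturb}

In this section we prove Theorem~\ref{thm:perturb}. We write $\norm\cdot$ for the quasi-norm of $\Lav$ or of $\Wav$ given by~\eqref{eqn:norm}. Its $q$th power is subadditive.

\begin{proof}[Proof of Theorem~\ref{thm:perturb}]
Let $SH$ be the solution to the problem for $L$ with data $(H,0)$. By hypothesis, $S$ is linear and $\norm{SH}\le C_0\norm H$. In the Dirichlet case, let $F$ be as in Theorem~\ref{thm:extension} and let $G=0$. In the Neumann case, let $G$ be as in that theorem and let $F=0$.

By the weak formulations, $u\in\Wav$ solves the problem for $M$ if and only if $u-F$ solves the problem for $L$ with data $(H+G-A\nabla^mF+(A-B)\nabla^mu,\,0)$. Since solutions for $L$ are unique, this holds if and only if
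\[u=u_0+S\bigl((A-B)\nabla^mu\bigr),\qquad\text{where }u_0=F+S(H+G-A\nabla^mF).\]
The right-hand side is a contraction, with constant $C_0^q\varepsilon^q<1$, for the complete metric $\norm{u-v}^q$ on $\Wav$. So there is exactly one solution, and $\norm u^q\le\norm{u_0}^q/(1-C_0^q\varepsilon^q)$.

Finally, $S(A\nabla^m\varphi)=\varphi$ for $\varphi\in C_0^\infty(\Omega)$, so $1\le C_0\norm A_{L^\infty}$. Hence
\[\norm{u_0}^q\le C_0^q\bigl(\norm H^q+\norm G^q+2\norm A_{L^\infty}^q\norm F^q\bigr),\]
which gives~\eqref{eqn:perturb}.
\end{proof}

\begin{rmk}\label{rmk:constants}
Let $C_2=C_0(1-C_0^q\varepsilon^q)^{-1/q}$. If $p\ge1$, or if one of the two data vanishes, then \eqref{eqn:perturb} is the bound $\norm u\le C_2\norm H+C_2C_3\norm f$ stated in \cite{Bar16}. Otherwise it gives that bound multiplied by $2^{1/p-1}$.

Some such loss is unavoidable. Take $L=M=\Delta$ in a half-space, with exponents $p<1$ and $s$ for which the problem is well posed (see \cite{BarM16}), and let $C_0$ be the norm of~$S$. Let $w\ne0$ be a solution with $H=0$. As $x_0\to\infty$ parallel to the boundary, $\norm{SH+\tau w(\cdot-x_0)}^p\to\norm{SH}^p+\tau^p\norm w^p$. The bound without loss would thus give $C_0^p+\tau^p\norm w^p\le(C_0+C'\tau)^p$ for some $C'$ and all $\tau>0$, which fails for small~$\tau$.

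Also, in the Dirichlet case $C_3$ must depend on the size of~$A$. Multiplying $A$ and $B$ by a large constant makes $C_2$ arbitrarily small, but does not change the solutions with $H=0$.
\end{rmk}

\section{Well posedness near \texorpdfstring{$p=2$, $s=1/2$}{the energy exponents}}\label{sec:neighborhood}

In this section we prove Theorem~\ref{thm:neighborhood}. Let $A$ be as in that theorem, and note that $\lambda\le\Lambda$. Put
\[\theta=|1/p-1/2|+|s-1/2|.\]
This quantity is unchanged when $(p,s)$ is replaced by $(p',1-s)$.

\subsection{The a priori estimate}

\begin{lem}\label{lem:apriori}
There is a $\kappa\in(0,1/6]$, depending only on $m$, $d$ and the Lipschitz character of~$\Omega$, such that if $\theta\le\kappa\lambda/\Lambda$, then every $u\in\Wav$ satisfies
\[\norm{\nabla^mu}_{p,s}\le\frac5\lambda\,\sup_{0\ne\Phi\in\D}\frac{|\langle\Phi,A\nabla^mu\rangle|}{\norm\Phi_{p',1-s}}.\]
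\end{lem}

\begin{proof}
Write $F=\nabla^mu$ and $b_Q=\ell(Q)^\gamma\norm F_{L^2(Q)}$, and normalize so that $\norm F_{p,s}^p=\sum_Qb_Q^p=1$. Define
\[h_Q=\sup_{R\in\G}\,(2\nu)^{-\rho(Q,R)}b_R,\qquad\omega_Q=\ell(Q)^\gamma h_Q^{p/2-1}.\]
Then $h_Q\ge b_Q$, and $0<h_Q\le2\nu h_R$ if $Q$ and $R$ are adjacent. Since $|\gamma|+|p/2-1|\le C\theta$, it follows that $\omega$ and $\omega^2$ are $C\theta$-weights. At most $\nu^k$ cubes $Q$ satisfy $\rho(Q,R)=k$, and so
\[\sum_Qh_Q^p\le\sum_Rb_R^p\sum_{k\ge0}\nu^k(2\nu)^{-kp}\le2.\]
We have $\norm{\omega F}_{L^2(Q)}=b_Qh_Q^{p/2-1}\le h_Q^{p/2}$ and $\ell(Q)^{-\gamma}\norm{\omega^2F}_{L^2(Q)}=b_Qh_Q^{p-2}\le h_Q^{p-1}$. Also, by the Cauchy--Schwarz inequality, $1\le\sum_Qb_Qh_Q^{p-1}\le\sqrt2\,\norm{\omega F}_{L^2(\Omega)}$. Thus
\begin{equation}\label{eqn:weight}
1/\sqrt2\le\norm{\omega F}_{L^2(\Omega)}\le\sqrt2,\qquad\norm{\omega^2F}_{p',1-s}\le2.
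\end{equation}

Apply Lemma~\ref{lem:main} to the weight $\omega$ with exponents $(2,1/2)$, and to the weight $\omega^2$ with exponents $(p',1-s)$. If $\kappa$ is small enough, we obtain $\Psi,\Phi\in\D$ with
\[\norm{\omega F-\Psi}_{L^2(\Omega)}\le\tau,\qquad\norm{\omega^2F-\Phi}_{p',1-s}\le\tau,\qquad\text{where }\tau=\frac\lambda{100\Lambda}.\]
Because $\omega$ is a real scalar, $\langle\omega^2F,AF\rangle=\langle\omega F,A\omega F\rangle$. This number differs from $\langle\Phi,AF\rangle$ by at most $\Lambda\tau$, and by \eqref{eqn:weight} it differs from $\langle\Psi,A\Psi\rangle$ by at most $\Lambda\tau(2\sqrt2+\tau)\le3\Lambda\tau$. The G\aa rding inequality~\eqref{eqn:Garding} applies to $\Psi$, and so
\[\re\langle\Phi,AF\rangle\ge\lambda(1/\sqrt2-\tau)^2-4\Lambda\tau\ge0.44\,\lambda.\]
Since $\norm\Phi_{p',1-s}\le2.01$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:neighborhood}}

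Let $c=\kappa/2$, so that $\theta\le\kappa\lambda/\Lambda$. With $G$ as in Theorem~\ref{thm:extension}, the Neumann problem~\eqref{eqn:Neumann} reads
\begin{equation}\label{eqn:reduced}
\langle\Phi,A\nabla^mu\rangle=\langle\Phi,H+G\rangle\quad\text{for all }\Phi\in\D.
\end{equation}
By Lemma~\ref{lem:apriori}, every solution $u\in\Wav$ satisfies
\[\norm{\nabla^mu}_{p,s}\le\frac5\lambda\norm{H+G}_{p,s}.\]
This gives uniqueness and the required bound.

For existence, let $V$ and $V'$ be the closures of $\D$ in $\Lav$ and $L^{p',1-s}_{av}(\Omega)$. Both spaces are reflexive and consist of $m$th gradients. Consider the bounded operator $F\mapsto\langle\,\cdot\,,AF\rangle$ from $V$ to the space of bounded conjugate-linear functionals on~$V'$. By Lemma~\ref{lem:apriori} it is bounded below, so its range is closed. If it were not onto, then by the Hahn--Banach theorem and reflexivity there would be a nonzero $\Phi\in V'$ with $\langle A^*\Phi,F\rangle=\langle\Phi,AF\rangle=0$ for all $F\in\D$. But the adjoint matrix $A^*$ satisfies the same hypotheses as $A$, so this contradicts Lemma~\ref{lem:apriori} for $A^*$ and the exponents $(p',1-s)$. Thus $\langle\,\cdot\,,H+G\rangle$ is the image of some $\nabla^mu\in V$, and $u$ solves~\eqref{eqn:reduced}.\qed

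\begin{rmk}
For $g=0$, the proof uses no property of the domain other than Lemma~\ref{lem:geometry}. It therefore applies in any connected open set $\Omega\subsetneq\R^d$ that satisfies the conclusions of that lemma.
\end{rmk}

\begin{thebibliography}{BreMMM14}

\bibitem[Bar16]{Bar16}
A.~Barton, \emph{Perturbation of well posedness for higher order elliptic systems with rough coefficients}, arXiv:1604.00062. Numbering refers to the version with this title.

\bibitem[Bar18]{Bar18}
A.~Barton, \emph{Trace and extension theorems relating Besov spaces to weighted averaged Sobolev spaces}, Math. Inequal. Appl. \textbf{21} (2018), 817--870; arXiv:1604.00058.

\bibitem[BarM16]{BarM16}
A.~Barton and S.~Mayboroda, \emph{Layer potentials and boundary-value problems for second order elliptic operators with data in Besov spaces}, Mem. Amer. Math. Soc. \textbf{243} (2016), no.~1149.

\bibitem[BarMP26]{BarMP26}
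A.~Barton, S.~Mayboroda, and A.~Pacati, \emph{The Poisson problem in domains with Ahlfors regular boundary}, arXiv:2603.22067.

\bibitem[BreMMM14]{BreMMM14}
K.~Brewster, D.~Mitrea, I.~Mitrea, and M.~Mitrea, \emph{Extending Sobolev functions with partially vanishing traces from locally $(\varepsilon,\delta)$-domains and applications to mixed boundary problems}, J. Funct. Anal. \textbf{266} (2014), 4314--4421.

\bibitem[BulDS16]{BulDS16}
M.~Bul\'\i\v cek, L.~Diening, and S.~Schwarzacher, \emph{Existence, uniqueness and optimal regularity results for very weak solutions to nonlinear elliptic systems}, Anal. PDE \textbf{9} (2016), 1115--1151.

\bibitem[Gr\"o89]{Gro89}
K.~Gr\"oger, \emph{A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations}, Math. Ann. \textbf{283} (1989), 679--687.

\bibitem[Iwa92]{Iwa92}
T.~Iwaniec, \emph{$p$-harmonic tensors and quasiregular mappings}, Ann. of Math. (2) \textbf{136} (1992), 589--624.

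\bibitem[IwaS94]{IwaS94}
T.~Iwaniec and C.~Sbordone, \emph{Weak minima of variational integrals}, J. Reine Angew. Math. \textbf{454} (1994), 143--161.

\bibitem[Jon81]{Jon81}
P.~W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. \textbf{147} (1981), 71--88.

\bibitem[MazMS10]{MazMS10}
V.~Maz'ya, M.~Mitrea, and T.~Shaposhnikova, \emph{The Dirichlet problem in Lipschitz domains for higher order elliptic systems with rough coefficients}, J. Anal. Math. \textbf{110} (2010), 167--239.

\bibitem[Mey63]{Mey63}
N.~G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 189--206.

\bibitem[Ne\v c62]{Nec62}
J.~Ne\v cas, \emph{Sur une m\'ethode pour r\'esoudre les \'equations aux d\'eriv\'ees partielles du type elliptique, voisine de la variationnelle}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{16} (1962), 305--326.

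\bibitem[Rub84]{Rub84}
J.~L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem[\v Sne74]{Sne74}
I.~Ja. \v Sne\u\i berg, \emph{Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. \textbf{9} (1974), no.~2, 214--229.

\bibitem[Tao01]{Tao01}
T.~Tao, \emph{Global regularity of wave maps. I. Small critical Sobolev norm in high dimension}, Internat. Math. Res. Notices (2001), no.~6, 299--328.

\end{thebibliography}

\end{document}
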